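\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sP}{\mathscr P}
\newcommand{\sS}{\mathscr S}
\newcommand{\bfU}{\mathbf U}
\newcommand{\eps}{\varepsilon}
\newcommand{\hw}[1]{\underline{#1}}
\newcommand{\eev}{{\bar 0}}
\newcommand{\ood}{{\bar 1}}
\newcommand{\case}[1]{\smallskip\noindent\textbf{#1.}}
\renewcommand{\arraystretch}{1.25}

\title[Jucys--Murphy operators and Capelli eigenvalues]
{Jucys--Murphy operators and the Capelli eigenvalue problem
for Lie superalgebras}
\author{Claude}
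\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sahi, Salmasian and Serganova showed that the eigenvalues of the
Capelli operators of a unital simple Jordan superalgebra $J$ are
values of shifted super Jack polynomials or of factorial Schur
$Q$-polynomials. Their proof computes the image of the centre of an
enveloping algebra case by case. For the exceptional superalgebra $F$
this image is too small, and they turn to analysis on a homogeneous
superspace. We give one short argument for all cases, including $F$.
A single central element, of degree two or three, defines
Jucys--Murphy operators on the tensor powers of $J$. Their power sums
are differential operators whose eigenvalues are the power sums of the
contents of a Young diagram, and the theorem follows by interpolation.
We also include a proof of the decomposition of $\sS(J)$ on which the
statement of the theorem rests.
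\end{abstract}

\maketitle

\section{Introduction and main results}

Let $J$ be a finite dimensional unital simple Jordan superalgebra over
$\C$ with $J_\ood\neq\{0\}$. The Tits--Kantor--Koecher construction
realizes $J$ as the component of degree $-1$ of a $3$-graded Lie
superalgebra \cite{KacJ,CanKac}. Let $\g g$ be the component of degree
$0$, taken in the form used in \cite{SSS}, and let
\[
\sP:=\sS(J)=\bigoplus_{d\geq0}\sP^d
\]
be the algebra of superpolynomials on $V:=J^*$. For most $J$ the
$\g g$-module $\sP$ is a direct sum of pairwise non-isomorphic
irreducible modules $V_\lambda$, indexed by partitions. Each $V_\mu$
then gives rise to an invariant differential operator $D_\mu$, the
\emph{Capelli operator}. The \emph{Capelli eigenvalue problem} is to
find the scalar $c_\mu(\lambda)$ by which $D_\mu$ acts on $V_\lambda$.

For ordinary Jordan algebras the problem was taken up by Kostant and
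Sahi \cite{KoS} and solved by Sahi \cite{Sahi}, who characterized
$c_\mu$ by its degree, its symmetry and its zeros. The resulting
polynomials were studied by Knop and Sahi \cite{KS}. In the super
setting, two families were treated by Sahi and Salmasian \cite{SS} and
a third by Alldridge, Sahi and Salmasian \cite{ASS}. The general
solution is due to Sahi, Salmasian and Serganova \cite{SSS}.

The zeros of $c_\mu$ are evident from the definition, so the
difficulty lies in the degree and the symmetry. In \cite[Secs.~4--5]{SSS}
these are obtained by restricting the Harish-Chandra image of the
centre of $\bfU(\g g)$ to the span of the highest weights, one case at
a time. For the exceptional superalgebra $F$ the centre does not
produce all invariant operators, and a second proof is given, using
differential operators on a homogeneous superspace
\cite[Sec.~6 and App.~C]{SSS}. More recently, Reif, Sahi, Serganova
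and Sherman \cite{RSSS} have determined the symmetry of the eigenvalues
of invariant operators on supersymmetric spaces of Kac--Moody type, by
reduction to rank one and a Chevalley restriction theorem.

In this paper we obtain the degree and the symmetry from an elementary
construction on $J^{\otimes d}$. It needs the eigenvalue of just one
central element, and it is the same for all $J$.

As in \cite{SSS}, we leave aside the families $(0,2n)_+$ and
$JP(0,n)$. The remaining $J$ are listed in Table~\ref{tbl-J}. Cases
I--V are said to be of \emph{type $\mathsf A$}, and Cases VI--VII of
\emph{type $\mathsf Q$}.

\begin{table}[ht]
\begin{tabular}{lllccc}
\toprule
 & $J$ & $\g g$ & $r$ & $s$ & $\theta$\\
\midrule
I & $gl(m,n)_+$,\ \ $m,n\geq1$ & $\gl(m|n)\oplus\gl(m|n)$ & $m$ & $n$ & $1$\\
II & $osp(n,2m)_+$,\ \ $m,n\geq1$ & $\gl(m|2n)$ & $m$ & $n$ & $\frac12$\\
III & $(m,2n)_+$,\ \ $m,n\geq1$ & $\g{gosp}(m+1|2n)$ & $2$ & $0$ & $\frac{m-1}2-n$\\
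IV & $D_t$,\ \ $t\neq0,-1$ & $\gl(1|2)$ & $1$ & $1$ & $-\frac1t$\\
V & $F$ & $\g{gosp}(2|4)$ & $2$ & $1$ & $\frac32$\\
VI & $p(n)_+$,\ \ $n\geq2$ & $\gl(n|n)$ & $n$ & $0$ & \\
VII & $q(n)_+$,\ \ $n\geq2$ & $\g q(n)\oplus\g q(n)$ & $n$ & $0$ & \\
\bottomrule
\end{tabular}
\medskip
\caption{The seven cases.}\label{tbl-J}
\end{table}

In type $\mathsf A$ let $\Omega$ be the set of $(r,s)$-hook
partitions, that is, those with $\lambda_{r+1}\leq s$. In type
$\mathsf Q$ let $\Omega$ be the set of strict partitions with at most
$r$ parts. Put $\Omega_d:=\{\lambda\in\Omega:|\lambda|=d\}$. Write
$\lambda'$ for the transpose of $\lambda$ and
$\langle x\rangle:=\max\{x,0\}$. In Section~\ref{sec-real} we fix a
Borel subalgebra $\g b$ and weights $\gamma_1,\dots,\gamma_{r+s}$ of
$J$. For $\lambda\in\Omega$ we set
\begin{equation}\label{eq-hw}
\hw\lambda:=\sum_{i=1}^r\lambda_i\gamma_i+
\sum_{j=1}^s\langle\lambda_j'-r\rangle\gamma_{r+j}.
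\end{equation}
These are the weights of \cite[Table~3]{SSS}. The first main theorem
of \cite{SSS} reads as follows.

\begin{thm}\label{thm-dec}
The $\g g$-module $\sP$ is completely reducible and multiplicity-free,
except in Case III with $\theta\in\{-1,-2,\dots\}$ and in Case IV with
$\theta\in\Q^{\leq0}$, where it is not completely reducible. Outside
these exceptions
\[
\sP^d=\bigoplus_{\lambda\in\Omega_d}V_\lambda\qquad(d\geq0),
\]
where $V_\lambda$ is irreducible with $\g b$-highest weight
$\hw\lambda$.
\end{thm}

Except in Sections \ref{sec-real} and \ref{sec-dec}, we assume from
now on that $\sP$ is completely reducible. Let $\mu\in\Omega_d$. Choose
a homogeneous basis $(v_i)$ of $V_\mu$, with dual basis $(v_i^*)$ of
$V_\mu^*\subseteq\sS^d(V)$. The Capelli operator is
\[
D_\mu:=\sum_iv_i\,\partial_{v_i^*}.
\]
As in \cite{SSS}, the pairing of $a\in\sP^d$ with $b\in\sS^d(V)$ is
normalized to be $\frac1{d!}\partial_b(a)$. Thus $D_\mu$ has order
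$d$, it kills the polynomials of degree less than $d$, and on $\sP^d$
it is $d!$ times the projection onto $V_\mu$. In other words,
\begin{equation}\label{eq-van}
c_\mu(\lambda)=|\mu|!\,\delta_{\lambda,\mu}
\qquad\text{for }|\lambda|\leq|\mu|.
\end{equation}

Next we recall the interpolation polynomials. In type $\mathsf A$, let
$\Lambda=\Lambda_{r,s,\theta}$ be the algebra of polynomials
$f(x_1,\dots,x_r,y_1,\dots,y_s)$ which are symmetric in $x$ and in
$y$, and which for all $i,j$ satisfy
\begin{equation}\label{eq-quasi}
f(x+\tfrac12\mathsf e_i,\,y-\tfrac12\mathsf e_j)=
f(x-\tfrac12\mathsf e_i,\,y+\tfrac12\mathsf e_j)
\qquad\text{when }x_i+\theta y_j=0.
\end{equation}
Here the $\mathsf e_i$ are unit vectors. Let
$\tau(\lambda):=(\mathsf p_1,\dots,\mathsf p_r,\mathsf q_1,\dots,\mathsf q_s)$
be the \emph{Frobenius coordinates} of $\lambda$, given by
\[
\mathsf p_i:=\lambda_i-\theta(i-\tfrac12)-\tfrac12(s-\theta r),\qquad
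\mathsf q_j:=\langle\lambda_j'-r\rangle-\theta^{-1}(j-\tfrac12)
+\tfrac12(\theta^{-1}s+r).
\]
In type $\mathsf Q$, let $\Lambda$ be the algebra of symmetric
polynomials $f(x_1,\dots,x_r)$ for which $f(u,-u,x_3,\dots,x_r)$ does
not depend on $u$, and let $\tau(\lambda):=(\lambda_1,\dots,\lambda_r)$.
This algebra is generated by the odd power sums
\cite[Thm~2.11]{Pragacz}.

\begin{thm}[Knop--Sahi {\cite[Thm~2.1]{KS}}, Sergeev--Veselov
{\cite[Sec.~6]{SV}}, Ivanov {\cite[Sec.~1]{Ivanov}}]\label{thm-int}
Let $r\geq1$ and $s\geq0$. In type $\mathsf A$ assume either that
$\theta\notin\Q^{\leq0}$, or that $(r,s)=(2,0)$ and
$\theta\notin\{-1,-2,\dots\}$. For every $\mu\in\Omega$ there is a
unique $P_\mu\in\Lambda$ of degree at most $|\mu|$ such that
\[
P_\mu(\tau(\lambda))=|\mu|!\,\delta_{\lambda,\mu}
\qquad\text{for all $\lambda\in\Omega$ with $|\lambda|\leq|\mu|$.}
\]
\end{thm}

The polynomial $P_\mu$ is the one denoted by $P_{J,\mu}$ in
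\cite{SSS}. It is a multiple of the shifted super Jack polynomial
$SP^*_\mu$ in type $\mathsf A$, and of the factorial Schur
$Q$-polynomial $Q_\mu^*$ in type $\mathsf Q$. We can now state the
second main theorem of \cite{SSS}, which solves the eigenvalue problem.

\begin{thm}\label{thm-main}
Assume that $\sP$ is completely reducible and multiplicity-free. Then
$c_\mu(\lambda)=P_\mu(\tau(\lambda))$ for all $\lambda,\mu\in\Omega$.
\end{thm}

\begin{rmk}
In \cite{SSS} the point $\tau(\lambda)$ is written as
$\tau_J(\hw\lambda)$ for an affine map $\tau_J$. Two entries of
Table~3 in the arXiv version need to be corrected for this to hold. In
Case III the printed map exceeds $\tau$ by $(\frac\theta2,\frac\theta2)$.
In Case IV the second coordinate should be
$\frac{a+(1-t)b}{1+t}+\frac12$. As printed, these entries would in
general make the Euler operator $D_{(1)}$ nonzero on the constants.
\end{rmk}

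Our proof goes through the following functions on $\Omega$. For the
box $(i,j)$ in row $i$ and column $j$ of an (unshifted) Young diagram,
define the \emph{content} $c(i,j)$, together with an integer $e$, by
\[
\begin{array}{lll}
c(i,j):=(j-1)-\theta(i-1), & e:=1 & \text{in type }\mathsf A,\\
c(i,j):=j(j-1), & e:=2 & \text{in type }\mathsf Q.
\end{array}
\]
Set $C_k(\lambda):=\sum_{\square\in\lambda}c(\square)^k$ for $k\geq1$,
and $C_0(\lambda):=|\lambda|$.

\begin{thm}\label{thm-JM}
For every $k\geq0$ there is a superpolynomial differential operator
$L_k$ on $V$, of order at most $ek+1$, which acts on each $V_\lambda$
by $C_k(\lambda)$.
\end{thm}

Theorem~\ref{thm-JM} is proved in Section~\ref{sec-JM}. In
Section~\ref{sec-main} we write $P_\mu\circ\tau$ as a polynomial in
the $C_k$ and substitute $L_k$ for $C_k$. The resulting operator has
order at most $|\mu|$ and satisfies \eqref{eq-van}, so it equals
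$D_\mu$. In particular, every Capelli operator is a polynomial in the
$L_k$, even when $J\cong F$. The theorem of \cite{SSS} on the image of
the centre is a separate result, which we neither use nor reprove.

\begin{rmk}
The method combines several known ideas. The comparison of order and
zeros is Sahi's \cite{Sahi}. The operators $X_i$ of
Section~\ref{sec-JM} are modelled on the elements of Jucys \cite{Jucys}
and Murphy \cite{Murphy}. Their realization by Casimir operators on
tensor products is well known (see for example \cite{CFR}), and they
were applied to the Capelli identities for $\gl(n)$ by Okounkov
\cite{Ok}. Sorting the terms of a power sum by their support is
familiar from the theory of partial permutations \cite{IK,Feray}. The
relation between content sums and shifted symmetric functions appears
in \cite[Sec.~3]{SV} and, for strict partitions, in \cite{Mat}.
Operators on symmetric functions with eigenvalues $C_k$ are studied in
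\cite{Thibon}. What we have not found in earlier work is the
construction of the $L_k$ on $\sS(J)$ from one central element, and
its application to Theorem~\ref{thm-main}.

Section~\ref{sec-dec} is included so that no theorem of \cite{SSS} is
assumed. For Cases I--III and VII it quotes the same earlier results
as \cite{SSS}. For Cases IV--VI it is a shortened form of the approach
of \cite[Sec.~3]{SSS}.
\end{rmk}

\section{Realizations of $\g g$, $\g b$, and $J$}\label{sec-real}

We use the realizations of \cite[Sec.~2]{SSS}. The standard characters
of the diagonal matrices are $\eps_i$ and $\delta_j$, with
$(\eps_i,\eps_j)=-(\delta_i,\delta_j)=\delta_{i,j}$ and
$(\eps_i,\delta_j)=0$. For $\g{gosp}=\g{osp}\oplus\C I$ there is a
further character $\zeta$, with $\zeta(I)=1$, which we take to be
orthogonal to all weights. We write $\g b^{\mathrm{st}}$ and
$\g b^{\mathrm{op}}$ for the standard Borel subalgebra and its
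opposite, $\g n$ for the sum of the positive root spaces of $\g b$,
and $\rho$ for the Weyl vector of $\g b$.

\case{Case I} Here $J=(\C^{m|n})^*\otimes\C^{m|n}$ and
$\g b=\g b^{\mathrm{op}}\oplus\g b^{\mathrm{st}}$. Set
$\gamma_i:=(-\eps_i,\eps_i)$ and $\gamma_{m+j}:=(-\delta_j,\delta_j)$.

\case{Case II} Here $J=\sS^2(\C^{m|2n})^*$ and
$\g b=\g b^{\mathrm{op}}$. Set $\gamma_i:=-2\eps_i$ and
$\gamma_{m+j}:=-\delta_{2j-1}-\delta_{2j}$.

\case{Case III} Here $J=\C^{m+1|2n}$, and $\g b$ corresponds to the
order $\eps_1,\eps_2,\dots,\delta_1,\dots,\delta_n$. Set
$\gamma_1:=\eps_1+\zeta$ and $\gamma_2:=-\eps_1+\zeta$.

\case{Case IV} Put $\sigma:=\frac1{1+t}$, so that $\sigma\neq0,1$ and
$\theta=\frac\sigma{\sigma-1}$. Here $\g b=\g b^{\mathrm{op}}$, with
positive odd roots $\delta_i-\eps_1$ and $\rho=\eps_1-\delta_1$. The
module $J$ is irreducible of dimension $(2|2)$. Its even weights are
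\[
\gamma_1:=(2\sigma-1)\eps_1-\sigma(\delta_1+\delta_2),\qquad
\gamma_2:=(2\sigma+1)\eps_1-(\sigma+1)(\delta_1+\delta_2),
\]
and its odd weights are $\gamma_2+\delta_i-\eps_1$ for $i=1,2$.

\case{Case V} The simple roots of $\g b$ are $-\eps_1-\delta_1$,
$\delta_1-\delta_2$ and $2\delta_2$. The positive odd roots are
$-\eps_1\pm\delta_i$, and $\rho=2\eps_1+2\delta_1+\delta_2$. The
module $J$ is irreducible of dimension $(6|4)$. Its even weights are
$3\eps_1+\zeta$, $\eps_1+\zeta$ and
$\eps_1\pm\delta_1\pm\delta_2+\zeta$, and its odd weights are
$2\eps_1\pm\delta_i+\zeta$. Set
\[
\gamma_1:=\eps_1+\delta_1+\delta_2+\zeta,\qquad
\gamma_2:=\eps_1-\delta_1-\delta_2+\zeta,\qquad
\gamma_3:=3\eps_1+\zeta.
\]

\case{Case VI} Here $J=\Pi\bigwedge^2(\C^{n|n})^*$, where $\Pi$
reverses parity. The subalgebra $\g b$ is opposite to the one given by
the order $\eps_1,\delta_1,\eps_2,\delta_2,\dots$, so that
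$\rho=\frac12\sum_i(\eps_i-\delta_i)$. Set
$\gamma_i:=-\eps_i-\delta_i$.

\case{Case VII} Here $J$ is the $(n^2|n^2)$-dimensional irreducible
summand of $(\C^{n|n})^*\otimes\C^{n|n}$, with weights
$(-\eps_i,\eps_j)$, and
$\g b=\g b^{\mathrm{op}}\oplus\g b^{\mathrm{st}}$. Set
$\gamma_i:=(-\eps_i,\eps_i)$.

\begin{lem}\label{lem-wts}
The $\gamma_i$ are linearly independent, and they are the only weights
of $J$ that are integral linear combinations of the $\gamma_i$.
\end{lem}

\begin{proof}
Both claims can be read from the list above. In Cases I, IV, VI and
VII no other weight of $J$ lies in the complex span of the $\gamma_i$.
In Cases II, III and V every other weight in that span has the form
$\frac12(\gamma_i+\gamma_j)$ with $i\neq j$.
\end{proof}

In Cases IV and V, let $l:=\langle\lambda_1'-r\rangle$ be the number
of boxes of $\lambda\in\Omega_d$ below row $r$. Modulo $\zeta$ we have
$\hw\lambda=a\eps_1+b(\delta_1+\delta_2)$, where
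\begin{equation}\label{eq-ab}
(a,b)=\begin{cases}
\big((2\sigma+1)d-2\lambda_1,\ \lambda_1-(\sigma+1)d\big)
&\text{in Case IV},\\
(d+2l,\ \lambda_1-\lambda_2)&\text{in Case V}.
\end{cases}
\end{equation}

\section{Proof of Theorem \ref{thm-dec}}\label{sec-dec}

By Lemma~\ref{lem-wts}, distinct partitions have distinct weights
$\hw\lambda$. So the stated decomposition of the spaces $\sP^d$
implies that $\sP$ is multiplicity-free. Below, $L(\eta)$ is the
irreducible module of $\g b$-highest weight $\eta$, and (A1)--(A4)
refer to Appendix~\ref{app}.

\subsection{Cases I--III and VII}
In Cases I, II and VII the assertion is Howe duality \cite{CW00,CW01}.
In the notation of (A3), the summands are
$V_\lambda=S_\lambda(\C^{m|n})^*\otimes S_\lambda(\C^{m|n})$ in Case I
and $V_\lambda=S_{2\lambda}(\C^{m|2n})^*$ in Case II.

In Case III the superdimension of $J$ is $M=2\theta+2$. Let
$\mathcal H_k\subseteq\sP^k$ be the space of harmonic polynomials, and
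let $R^2$ be the quadratic invariant of $\g{osp}(m+1|2n)$. We quote the
following from \cite{Coul}. If $M\notin\{0,-2,-4,\dots\}$, then
$\sP=\bigoplus_{j,k}R^{2j}\mathcal H_k$ and every $\mathcal H_k$ is
irreducible. Otherwise $\mathcal H_{2-M}$ is reducible and
indecomposable. This gives the assertion, with
$V_\lambda=R^{2\lambda_2}\mathcal H_{\lambda_1-\lambda_2}$.

\subsection{Cases IV and V}
Write $\g g=\g g_-\oplus\g g_\eev\oplus\g g_+$, where
$\g g_+:=\g b_\ood$ is abelian of dimension $2r$. Let
$\xi_1,\dots,\xi_{2r}$ be root vectors forming a basis of $\g g_+$,
and put $\Xi:=\xi_1\cdots\xi_{2r}$. Let $u,w\in J_\eev$ be nonzero
vectors of weights $\gamma_1$ and $\gamma_{r+1}$. By the list of
weights, $\g nu=0$, and $w$ is killed by $\g g_-$ and by
$[\g g_\eev,\g g_\eev]$. Since $J$ is irreducible,
\[
J=\C w\oplus\g g_+w\oplus U,\qquad\text{where }
\g g_+w=J_\ood,\quad U:=\g g_+\g g_+w,\quad\g g_+U=0.
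\]
The dimension of $U$ is $1$ in Case IV and $5$ in Case V.

We have $\g g_+\Xi=0$, and $\Xi$ commutes with
$[\g g_\eev,\g g_\eev]$. Hence $\g n$ kills $\Xi(w^j)$ for every $j$.
The element $q:=\Xi(w^r)$ of $\sS^r(U)$ has weight
$\gamma_1+\dots+\gamma_r$, and it is nonzero. Indeed, in Case IV it
spans $U$. In Case V it is twice the Pfaffian of the matrix
$(\xi_i\xi_jw)$, whose entries span $U$, and a nondegenerate quadratic
form in six variables cannot vanish on a subspace of dimension five.
By the Leibniz rule,
\[
\Xi(w^j)\equiv\tbinom jr\,w^{j-r}q\pmod{J_\ood\sP}
\qquad(j\geq r).
\]
For $\lambda\in\Omega_d$ put
\[
v_\lambda:=u^{\lambda_1-\lambda_r}\,q^{\lambda_r-1}\,\Xi(w^{l+r})
\quad\text{if }\lambda_r\geq1,\qquad
v_\lambda:=u^d\quad\text{if }\lambda_r=0.
\]
This vector has weight $\hw\lambda$ and is killed by $\g n$. It is
nonzero because $\sP/J_\ood\sP$ is a domain. Therefore every
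$L(\hw\lambda)$ with $\lambda\in\Omega_d$ is a composition factor of
$\sP^d$.

\case{Case IV} Let $d\geq1$. By \eqref{eq-ab}, the products of
$\hw\lambda+\rho$ with the two positive odd roots are
$\lambda_1-\sigma d$ and $\lambda_1-1-\sigma d$. Note that
$\theta\in\Q^{\leq0}$ if and only if $\sigma\in\Q\cap(0,1)$.

If $\theta\notin\Q^{\leq0}$, then the $d$ weights $\hw\lambda$ are all
typical. By (A1), each $L(\hw\lambda)$ is a direct summand of
dimension $4$. They exhaust $\sP^d$, because
$\dim\sP^d=(d+1)+2d+(d-1)=4d$.

If $\theta\in\Q^{\leq0}$, choose $\lambda\neq\varnothing$ with
$\lambda_1=\sigma d$, so that $\hw\lambda$ is atypical. We have
$v_\lambda=\Xi f$, where $f:=q^{\lambda_1-1}w^{l+1}$. Suppose that
$\sP^d$ is completely reducible. Then $v_\lambda$ generates a direct
summand $L(\hw\lambda)$, and the projection of $f$ to it is nonzero.
But the Kac module $K(\hw\lambda)\cong\bigwedge\g g_-$ is reducible,
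and each of its nonzero submodules contains $\bigwedge^2\g g_-$, which
is the weight space for the weight of $f$. So this weight does not
occur in $L(\hw\lambda)$, a contradiction.

\case{Case V} The irreducible $\g{sp}(4)$-module of highest weight
$i\delta_1+j\delta_2$ has dimension
$N_{i,j}=\frac16(i-j+1)(j+1)(i+2)(i+j+3)$. Hence
\[
\sum_{b\geq0}N_{b,b}T^b=\frac{1+T}{(1-T)^4},\qquad
\sum_{d\geq1}N_{d,d-1}T^d=\frac{4T}{(1-T)^4}.
\]
If $\lambda_2\geq1$, then $a>b\geq0$ in \eqref{eq-ab}. So
$a+2\neq\pm(b+1),\pm(b+2)$, which means that $\hw\lambda$ is typical,
and $\dim L(\hw\lambda)=16N_{b,b}$. Since $|\lambda|=b+2\lambda_2+l$,
\begin{equation}\label{eq-typ}
\sum_{\lambda_2\geq1}\dim L(\hw\lambda)\,T^{|\lambda|}
=16\cdot\frac{1+T}{(1-T)^4}\cdot\frac{T^2}{1-T^2}\cdot\frac1{1-T}
=\frac{16T^2}{(1-T)^6}.
\end{equation}
The only other element of $\Omega_d$ is $(d)$, of weight $d\gamma_1$.
For $d\geq1$, apply (A2) to the roots $-\eps_1-\delta_1$,
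$-\eps_1-\delta_2$, $-\eps_1+\delta_2$, $-\eps_1+\delta_1$ in turn.
The first two reflections preserve the highest weight of
$L(d\gamma_1)$. The last two add to it $\eps_1-\delta_2$ and then
$\eps_1-\delta_1$. Odd reflections do not change $\g b_\eev$, so
$\dim L(d\gamma_1)\geq N_{d,d}+N_{d,d-1}+N_{d-1,d-1}$.
Coefficientwise, this gives
\begin{equation}\label{eq-atyp}
\sum_{d\geq0}\dim L(d\gamma_1)\,T^d\geq\frac{1+6T+T^2}{(1-T)^4}.
\end{equation}
The right hand sides of \eqref{eq-typ} and \eqref{eq-atyp} add up to
$(1+T)^4/(1-T)^6$, which is the Hilbert series of $\sP$. So the
$L(\hw\lambda)$ with $\lambda\in\Omega_d$ are all the composition
factors of $\sP^d$, and each occurs once. All but one of them are
typical, and therefore $\sP^d$ is their direct sum by (A1).

\subsection{Case VI}
Up to parity, $\sP^d$ is dual to $\bigwedge^d(\bigwedge^2\C^{n|n})$.
Littlewood's plethysm formula \cite[I.5, Ex.~9 and I.8, Ex.~6]{Mac}
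states that
\[
\textstyle\bigwedge^d\circ\bigwedge^2\cong
\bigoplus_\lambda S_{\kappa(\lambda)},\qquad
\kappa(\lambda):=(\lambda_1-1,\lambda_2-1,\dots\mid
\lambda_1,\lambda_2,\dots),
\]
where $\lambda$ runs over the strict partitions of $d$ and
$\kappa(\lambda)$ is written in Frobenius notation. This formula
expresses an isomorphism of modules over the symmetric group on $2d$
letters, so it is valid for superspaces. The partition
$\kappa(\lambda)$ is an $(n,n)$-hook exactly when $\lambda$ has at
most $n$ parts. In that case (A3) shows that
$S_{\kappa(\lambda)}(\C^{n|n})$ is irreducible, with highest weight
$\sum_i\lambda_i(\eps_i+\delta_i)$ for the Borel subalgebra opposite
to $\g b$. Its dual has $\g b$-highest weight $\hw\lambda$. This
completes the proof of Theorem~\ref{thm-dec}.\qed

\section{Jucys--Murphy operators}\label{sec-JM}

This section proves Theorem~\ref{thm-JM}. Let
$\iota:\sP^d\to J^{\otimes d}$ be the symmetrization map and
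$\pi:J^{\otimes d}\to\sP^d$ the multiplication map, so that
$\pi\iota=\mathrm{id}$. Using $\iota$, we regard each $V_\lambda$ with
$|\lambda|=d$ as a submodule of $J^{\otimes d}$. Then
$\sP^d\subseteq\sP^{d-1}\otimes J$. For $\nu,\lambda\in\Omega$ we write
$\nu\nearrow\lambda$ if $\lambda$ is obtained by adding one box to
$\nu$.

\begin{lem}\label{lem-branch}
If $|\lambda|\geq1$, then
$V_\lambda\subseteq\bigoplus_{\nu\nearrow\lambda}V_\nu\otimes J$.
\end{lem}

\begin{proof}
Suppose that $V_\lambda$ has a nonzero projection to $V_\nu\otimes J$.
Then $V_\nu\otimes J$ contains a nonzero vector
$\sum_iv_i\otimes w_i$ of weight $\hw\lambda$ that is killed by
$\g n$, where $(w_i)$ is a homogeneous weight basis of $J$. A nonzero
$v_i$ of maximal weight is itself killed by $\g n$, and so has weight
$\hw\nu$. Hence $\hw\lambda-\hw\nu$ is a weight of $J$. By
\eqref{eq-hw} and Lemma~\ref{lem-wts} it is one of the $\gamma_j$, and
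therefore $\nu\nearrow\lambda$.
\end{proof}

\begin{lem}\label{lem-z}
There is an even central element $z\in\bfU(\g g)$, of degree at most
$e+1$, which acts on every $V_\lambda$ by $C_1(\lambda)$.
\end{lem}

\begin{proof}
Put $d:=|\lambda|$. The grading of the Tits--Kantor--Koecher algebra
gives a central element of $\g g$ that acts on $\sP^d$ by $d$. So it
suffices to obtain a nonzero multiple of $C_1$ plus a polynomial in
$d$ of degree at most $2$.

In type $\mathsf A$ we take the quadratic Casimir element (of the
second summand, in Case I). Its eigenvalues are as follows.
\[
\begin{array}{ll}
\text{I}&2C_1+(m-n)d,\\
\text{II}&8C_1+2(m-2n+1)d,\\
\text{III}&(\lambda_1-\lambda_2)(\lambda_1-\lambda_2+2\theta)
=4C_1-d(d-2-2\theta),\\
\text{IV}&a(a+2)-2b(b-1)=4(1-\sigma)C_1+(2\sigma^2-2\sigma-1)d^2,\\
\text{V}&a(a+4)-2b(b+3)=-8C_1+3d(d-2).
\end{array}
\]
The first two lines follow from (A3), applied to $\lambda$ and to
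$2\lambda$. In the last three, the left hand side is
$(\hw\lambda,\hw\lambda+2\rho)$, with $a,b$ as in \eqref{eq-ab}. The
equalities follow on substituting
$C_1=\sum_{i\leq r}\binom{\lambda_i}2-\theta B$, where $B$ is
$\lambda_2$, $\frac12l(l+1)$ and $\lambda_2+\frac12l(l+3)$
respectively.

In type $\mathsf Q$ we have $\sum_i\lambda_i^3=3C_1+d$, and we take
the cubic element of (A4) (of the second summand, in Case VII). Its
eigenvalue is
\[
\textstyle\sum_i\big((\frac12-\lambda_i)^3+(-\frac12-\lambda_i)^3\big)
=-6C_1-\frac72d
\]
in Case VI, and $6C_1+2d-2d^2$ in Case VII.
\end{proof}

The operator $L_0$ is the Euler operator, so fix $k\geq1$. For
$0\leq i\leq d$, let $z_i$ be the operator on $J^{\otimes d}$ given by
the action of $z$ on the first $i$ factors. Note that $z_0=0$, since
$z$ kills $V_\varnothing=\C$. Define
\[
X_i:=z_i-z_{i-1},\qquad Y_d:=X_1^k+\dots+X_d^k.
\]

\begin{prp}\label{prp-eig}
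For $\lambda\in\Omega_d$, the operator $Y_d$ acts on $V_\lambda$ by
$C_k(\lambda)$.
\end{prp}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. By
Lemma~\ref{lem-branch}, any $v\in V_\lambda$ is a sum of components
$v_\nu\in V_\nu\otimes J$ with $\nu\nearrow\lambda$. The map
$v\mapsto v_\nu$ is $\g g$-equivariant, so
$z_dv_\nu=C_1(\lambda)v_\nu$. Also $z_{d-1}v_\nu=C_1(\nu)v_\nu$. Hence
$X_dv_\nu=c(\lambda/\nu)v_\nu$, where $\lambda/\nu$ is the added box.
Since $Y_d=Y_{d-1}\otimes1+X_d^k$, we obtain
\[
Y_dv_\nu=\big(C_k(\nu)+c(\lambda/\nu)^k\big)v_\nu=C_k(\lambda)v_\nu.
\]
The scalar is the same for every $\nu$.
\end{proof}

\begin{prp}\label{prp-ord}
There is a superpolynomial differential operator $L_k$ of order at
most $ek+1$ whose restriction to $\sP^d$ is $\pi Y_d\iota$ for every
$d$.
\end{prp}

\begin{proof}
For a set $K\subseteq\{1,\dots,d\}$ with $p$ elements and an operator
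$A$ on $J^{\otimes p}$, let $A_K$ denote $A$ acting on the factors in
$K$, taken in increasing order and with the usual sign rule.

An element $x\in\g g$ acts on the first $i$ factors by
$x_{\{1\}}+\dots+x_{\{i\}}$, and $z$ is a sum of products of at most
$e+1$ elements of $\g g$. Expand $z_i$ accordingly, and collect the
terms by the set $K$ of positions that occur in them. This gives even
operators $A^{(p)}$ on $J^{\otimes p}$, independent of $i$ and $d$ and
zero unless $1\leq p\leq e+1$, such that
\[
z_i=\sum_{K\subseteq\{1,\dots,i\}}A^{(|K|)}_K,
\qquad\text{and hence}\qquad
X_i=\sum_{\max K=i}A^{(|K|)}_K.
\]
A term of $X_i^k$ involves $k$ sets of size at most $e+1$, all of
which contain $i$. Their union therefore has at most $ek+1$ elements.
Collecting terms by this union, we find
\[
Y_d=\sum_{p=1}^{ek+1}\ \sum_{K\subseteq\{1,\dots,d\},\ |K|=p}B^{(p)}_K.
\]
Here $B^{(p)}$ is the sum of the products
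$A^{(|K_1|)}_{K_1}\cdots A^{(|K_k|)}_{K_k}$ over all tuples of sets
that each contain $p$ and have union $\{1,\dots,p\}$. It is an even
operator on $J^{\otimes p}$, and it does not depend on $d$.

The maps $\pi$ and $\iota$ are unchanged by permutations of the
factors. So the $\binom dp$ sets $K$ of size $p$ contribute equally to
$\pi Y_d\iota$, and each contributes $\pi(B^{(p)}\otimes1)\iota$. Let
$(x_a)$ be a homogeneous basis of $J$, with partial derivatives
$\partial_a$. For $f\in\sP^d$ and $p\leq d$, iterating the identity
$\iota f=\frac1d\sum_ax_a\otimes\iota(\partial_af)$ gives
\[
\iota f=\frac{(d-p)!}{d!}\sum_{a_1,\dots,a_p}
x_{a_1}\otimes\dots\otimes x_{a_p}\otimes
\iota(\partial_{a_p}\cdots\partial_{a_1}f).
\]
Consequently $\pi Y_d\iota$ is the restriction to $\sP^d$ of
\[
L_k:=\sum_{p=1}^{ek+1}\frac1{p!}\sum_{a_1,\dots,a_p}
\pi\big(B^{(p)}(x_{a_1}\otimes\dots\otimes x_{a_p})\big)\,
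\partial_{a_p}\cdots\partial_{a_1}.\qedhere
\]
\end{proof}

Propositions \ref{prp-eig} and \ref{prp-ord} together prove
Theorem~\ref{thm-JM}.

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

By Theorem~\ref{thm-dec}, the parameters of $J$ satisfy the hypothesis
of Theorem~\ref{thm-int}. For a polynomial $R$ in variables
$T_0,T_1,\dots$, we define the \emph{weighted degree} by giving $T_k$
the degree $ek+1$.

\begin{lem}\label{lem-cont}
For every $\mu\in\Omega$ there is a polynomial $R_\mu$ of weighted
degree at most $|\mu|$ such that
$P_\mu(\tau(\lambda))=R_\mu(C_0(\lambda),C_1(\lambda),\dots)$ for all
$\lambda\in\Omega$.
\end{lem}

\begin{proof}
\textbf{Type $\mathsf Q$.} Let $G_k$ be the polynomial with $G_k(0)=0$
and $G_k(u)-G_k(u-1)=(u(u-1))^k$. It has degree $2k+1$. It is odd,
because $-G_k(-u)$ satisfies the same two conditions. Since
$C_k(\lambda)=\sum_iG_k(\lambda_i)$, the power sum
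$\sum_i\lambda_i^{2k+1}$ is a linear combination of $C_0,\dots,C_k$.
The odd power sums are homogeneous generators of $\Lambda$, so the
lemma follows.

\smallskip\noindent\textbf{Type $\mathsf A$.} Let $f$ be a polynomial
in one variable, of degree $k$. Choose polynomials $G$ and (if $s>0$)
$H$, of degree $k+1$, such that
\[
G(u+\tfrac12)-G(u-\tfrac12)=f(u)=
H(u+\tfrac\theta2)-H(u-\tfrac\theta2).
\]
Put $\tilde c(i,j):=j-\frac12-\theta(i-\frac12)-\frac12(s-\theta r)$,
which differs from $c(i,j)$ by a constant. Sum $f(\tilde c)$ along
each of the first $r$ rows of $\lambda$, and along the part below row
$r$ of each of the first $s$ columns. All these sums telescope, and we
obtain
\begin{equation}\label{eq-tel}
\sum_{\square\in\lambda}f(\tilde c(\square))=
\sum_{i=1}^rG(\mathsf p_i)-\sum_{j=1}^sH(-\theta\mathsf q_j)
+\mathrm{const}.
\end{equation}
The polynomial $\sum_iG(x_i)-\sum_jH(-\theta y_j)$ lies in $\Lambda$,
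since the two sides of \eqref{eq-quasi} differ by
$f(x_i)-f(-\theta y_j)$. Identity \eqref{eq-tel} holds for any pair
$(r,s)$, and it has two consequences.
\begin{itemize}
\item[(a)] On $(r,s)$-hook partitions, $C_k=F_k\circ\tau$ for some
$F_k\in\Lambda_{r,s,\theta}$ of degree at most $k+1$.
\item[(b)] If $s=0$, then a symmetric polynomial of degree at most $d$
in $\mathsf p_1,\dots,\mathsf p_r$ is a polynomial of weighted degree
at most $d$ in the $C_k$. Indeed, we may take $G(u)=u^{k+1}$, and the
power sums generate the symmetric polynomials.
\end{itemize}
When $s=0$ the lemma is (b). When $s>0$ we have
$\theta\notin\Q^{\leq0}$. Choose $N>|\mu|$, and apply
Theorem~\ref{thm-int} and (b) to the pair $(N,0)$. Every partition of
size at most $|\mu|$ has at most $N$ rows, so we obtain a polynomial
$R_\mu$ of weighted degree at most $|\mu|$ with
\[
R_\mu(C_0(\lambda),C_1(\lambda),\dots)=|\mu|!\,\delta_{\lambda,\mu}
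\qquad\text{whenever }|\lambda|\leq|\mu|.
\]
Now return to the pair $(r,s)$. By (a), $R_\mu(F_0,F_1,\dots)$ is an
element of $\Lambda_{r,s,\theta}$ of degree at most $|\mu|$, and it
takes the values that define $P_\mu$. By the uniqueness in
Theorem~\ref{thm-int}, it equals $P_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Set $D:=R_\mu(L_0,L_1,\dots)$. By Theorem~\ref{thm-JM} and
Lemma~\ref{lem-cont}, this operator has order at most $|\mu|$ and acts
on every $V_\lambda$ by $P_\mu(\tau(\lambda))$. Comparing
\eqref{eq-van} with Theorem~\ref{thm-int}, we see that $D-D_\mu$ kills
all polynomials of degree at most $|\mu|$.

An operator $\sum_{|\alpha|\leq|\mu|}f_\alpha\partial^\alpha$ with
this property is zero. Otherwise, choose $\alpha$ with
$f_\alpha\neq0$ and $|\alpha|$ minimal; the operator sends $x^\alpha$
to a nonzero multiple of $f_\alpha$. Hence $D=D_\mu$, and
$c_\mu(\lambda)=P_\mu(\tau(\lambda))$.
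\end{proof}

\appendix
\section{Facts from highest weight theory}\label{app}

We record here the standard results used above.

\case{(A1) Typical modules {\normalfont\cite{Kac78}}}
Let $\g g=\g g_-\oplus\g g_\eev\oplus\g g_+$ be $\gl(1|2)$ or
$\g{gosp}(2|4)$, and let $L_\eev(\eta)$ be a finite dimensional
irreducible $\g g_\eev$-module of highest weight $\eta$. The Kac module
$K(\eta)\cong\bigwedge\g g_-\otimes L_\eev(\eta)$, induced from
$\g g_\eev\oplus\g g_+$, has $L(\eta)$ as its irreducible quotient. It
is irreducible if and only if $\eta$ is \emph{typical}, that is,
$(\eta+\rho,\alpha)\neq0$ for all odd roots $\alpha$. A typical
composition factor of a finite dimensional weight module is a direct
summand.

\case{(A2) Odd reflections {\normalfont\cite[Lem.~1.40]{CWBook}}}
Let $\alpha$ be an isotropic odd simple root. After the odd reflection
in $\alpha$, the highest weight of $L(\eta)$ is $\eta$ if
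$(\eta,\alpha)=0$, and $\eta-\alpha$ otherwise.

\case{(A3) Schur modules {\normalfont\cite{Ser84,BR},
\cite[Sec.~2.4 and Ch.~3]{CWBook}}}
Let $S_\kappa$ be the Schur functor of a partition $\kappa$. The
$\gl(m|n)$-module $S_\kappa(\C^{m|n})$ is irreducible if $\kappa$ is
an $(m,n)$-hook, and zero otherwise. For $m=n$ and the order
$\eps_1,\delta_1,\eps_2,\delta_2,\dots$, its highest weight is
$\sum_i\langle\kappa_i-i+1\rangle\eps_i+
\sum_i\langle\kappa_i'-i\rangle\delta_i$.
On $(\C^{m|n})^{\otimes d}$ the quadratic Casimir element acts by
$(m-n)d$ plus twice the sum of all transpositions. It therefore acts on
$S_\kappa(\C^{m|n})$, and on its dual, by
$(m-n)|\kappa|+2\sum_{(i,j)\in\kappa}(j-i)$.

\case{(A4) Cubic central elements}
The algebra $\bfU(\gl(n|n))$ has an even central element of degree $3$
that acts on a module of highest weight $\eta$ by
$\sum_i(a_i^3+b_i^3)$, where
$\eta+\rho=\sum_i(a_i\eps_i+b_i\delta_i)$ \cite[Sec.~2.2]{CWBook}. The
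algebra $\bfU(\g q(n))$ has an even central element of degree $3$ that
acts on a module of $\g b^{\mathrm{st}}$-highest weight
$\sum_ia_i\eps_i$ by $2\sum_ia_i^3-2(\sum_ia_i)^2$ \cite{Ser83,GN}.

\begin{thebibliography}{99}

\bibitem{ASS} A. Alldridge, S. Sahi and H. Salmasian, \emph{Schur
$Q$-functions and the Capelli eigenvalue problem for the Lie
superalgebra $\g q(n)$}, Contemp. Math. 714 (2018); arXiv:1701.03401.

\bibitem{BR} A. Berele and A. Regev, \emph{Hook Young diagrams with
applications to combinatorics and to representations of Lie
superalgebras}, Adv. Math. 64 (1987).

\bibitem{CanKac} N. Cantarini and V. G. Kac, \emph{Classification of
linearly compact simple Jordan and generalized Poisson superalgebras},
J. Algebra 313 (2007).

\bibitem{CW00} S.-J. Cheng and W. Wang, \emph{Remarks on the
Schur--Howe--Sergeev duality}, Lett. Math. Phys. 52 (2000).

\bibitem{CW01} S.-J. Cheng and W. Wang, \emph{Howe duality for Lie
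superalgebras}, Compositio Math. 128 (2001).

\bibitem{CWBook} S.-J. Cheng and W. Wang, \emph{Dualities and
representations of Lie superalgebras}, Grad. Stud. Math. 144, Amer.
Math. Soc., 2012.

\bibitem{CFR} A. Chervov, G. Falqui and L. Rybnikov, \emph{Limits of
Gaudin algebras, quantization of bending flows, Jucys--Murphy elements
and Gelfand--Tsetlin bases}, arXiv:0710.4971.

\bibitem{Coul} K. Coulembier, \emph{The orthosymplectic superalgebra
in harmonic analysis}, J. Lie Theory 23 (2013); arXiv:1208.3827.

\bibitem{Feray} V. F\'eray, \emph{Partial Jucys--Murphy elements and
star factorizations}, European J. Combin. 33 (2012).

\bibitem{GN} T. Grigoryev and M. Nazarov, \emph{An analogue of the
Perelomov--Popov formula for the Lie superalgebra $\g q(N)$},
arXiv:1903.07367.

\bibitem{Ivanov} V. N. Ivanov, \emph{The dimension of skew shifted
Young diagrams, and projective characters of the infinite symmetric
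group}, J. Math. Sci. 96 (1999); arXiv:math/0303169.

\bibitem{IK} V. Ivanov and S. Kerov, \emph{The algebra of conjugacy
classes in symmetric groups, and partial permutations}, J. Math. Sci.
107 (2001).

\bibitem{Jucys} A.-A. A. Jucys, \emph{Symmetric polynomials and the
center of the symmetric group ring}, Rep. Math. Phys. 5 (1974).

\bibitem{KacJ} V. G. Kac, \emph{Classification of simple
$\mathbb Z$-graded Lie superalgebras and simple Jordan superalgebras},
Comm. Algebra 5 (1977).

\bibitem{Kac78} V. G. Kac, \emph{Representations of classical Lie
superalgebras}, in Lecture Notes in Math. 676, Springer, 1978.

\bibitem{KS} F. Knop and S. Sahi, \emph{Difference equations and
symmetric polynomials defined by their zeros}, Int. Math. Res. Not.
1996, no.~10; arXiv:q-alg/9610017.

\bibitem{KoS} B. Kostant and S. Sahi, \emph{The Capelli identity, tube
domains, and the generalized Laplace transform}, Adv. Math. 87 (1991).

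\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Mat} S. Matsumoto, \emph{Polynomiality of shifted Plancherel
averages and content evaluations}, arXiv:1512.04168.

\bibitem{Murphy} G. E. Murphy, \emph{A new construction of Young's
seminormal representation of the symmetric groups}, J. Algebra 69
(1981).

\bibitem{Ok} A. Okounkov, \emph{Young basis, Wick formula, and higher
Capelli identities}, Int. Math. Res. Not. 1996; arXiv:q-alg/9602027.

\bibitem{Pragacz} P. Pragacz, \emph{Algebro-geometric applications of
Schur $S$- and $Q$-polynomials}, in Lecture Notes in Math. 1478,
Springer, 1991.

\bibitem{RSSS} S. Reif, S. Sahi, V. Serganova and A. Sherman,
\emph{The Harish-Chandra isomorphism for supersymmetric spaces and
ghost distributions}, arXiv:2606.11407.

\bibitem{Sahi} S. Sahi, \emph{The spectrum of certain invariant
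differential operators associated to a Hermitian symmetric space}, in
Lie Theory and Geometry, Progr. Math. 123, Birkh\"auser, 1994.

\bibitem{SS} S. Sahi and H. Salmasian, \emph{The Capelli problem for
$\gl(m|n)$ and the spectrum of invariant differential operators}, Adv.
Math. 303 (2016); arXiv:1506.03107.

\bibitem{SSS} S. Sahi, H. Salmasian and V. Serganova, \emph{The
Capelli eigenvalue problem for Lie superalgebras}, Math. Z. 294
(2020); arXiv:1807.07340.

\bibitem{Ser83} A. N. Sergeev, \emph{The centre of enveloping algebra
for Lie superalgebra $Q(n,\C)$}, Lett. Math. Phys. 7 (1983).

\bibitem{Ser84} A. N. Sergeev, \emph{Tensor algebra of the identity
representation as a module over the Lie superalgebras $Gl(n,m)$ and
$Q(n)$}, Mat. Sb. 123 (1984).

\bibitem{SV} A. N. Sergeev and A. P. Veselov, \emph{Generalised
discriminants, deformed Calogero--Moser--Sutherland operators and
super-Jack polynomials}, Adv. Math. 192 (2005); arXiv:math-ph/0307036.

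\bibitem{Thibon} J.-Y. Thibon, \emph{Jack content operators and the
deformed $\mathcal W_{1+\infty}$ algebra}, arXiv:2609.10284.

\end{thebibliography}

\end{document}
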